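\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2cm,a4paper]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{asump}{Assumption}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}

\title[Concentration and critical population size for Fleming--Viot systems]{Time-uniform concentration and critical population size for Fleming--Viot particle systems\\ (with unbounded killing rates)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Fleming--Viot particle system, or continuous-time diffusion Monte Carlo method, for a diffusion in $\R^d$ with generator $L$ killed at rate $V$. Journel and Rousset left open whether sharp time-uniform concentration inequalities hold when the Feynman--Kac semigroup is not uniformly stable. We show that a Lyapunov condition is not enough: such inequalities fail for the Ornstein--Uhlenbeck process killed at a constant rate. For regular confining potentials, we prove Gaussian concentration, uniformly in time and for all bounded test functions, provided that $2VLV/|\nabla V|^2$ is bounded above at infinity. The limit of this ratio is the exact critical population size: smaller populations escape to infinity and larger ones are recurrent. For Brownian particles and $V(x)=|x|^a$, $a\geq2$, the system of $N$ particles is transient if $a(N-1)<d-2$, null recurrent if $d-2<a(N-1)<d$, and positive recurrent if $a(N-1)>d$. The main tool is a coercivity inequality for an empirical projection in which the effect of each jump is retained exactly.
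\end{abstract}

\maketitle
\noindent\textbf{Keywords.} Fleming--Viot particle system, diffusion Monte Carlo, unbounded potential, concentration inequality, recurrence.
\\ \\
\textbf{AMS Subject Classifications.} 65C35, 60K35, 60E15, 60J25.

\section{Introduction}

Let $(\Omega,\mathscr F,\{\mathscr F_t\}_{t\geq0},P)$ be a filtered probability space under the usual conditions. It carries $d$-dimensional Brownian motions $w,w^1,w^2,\ldots$ and Poisson random measures $n^{ij}$, $i,j\in\mathbb N$, on $(0,\infty)^2$ with Lebesgue intensity, all independent. Fix a locally Lipschitz function $b:\R^d\to\R^d$ and a non-negative $V\in\mathcal C^2(\R^d)$. The diffusion $dX_t=b(X_t)dt+dw_t$ has generator $L=\frac12\Delta+b\cdot\nabla$. Its Feynman--Kac semigroup, and the normalised flow started from a probability measure $\mu_0$, are
\[
Q_tf(x):=E_x\Big[f(X_t)\exp\Big(-\int_0^tV(X_s)ds\Big)\Big],\qquad \mu_t(f):=\frac{\mu_0(Q_tf)}{\mu_0(Q_t1)}.
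\]
Thus $\mu_t$ is the law of $X_t$ conditioned to survive killing at rate $V$. When $b=0$ and $V$ is confining, it converges to the normalised ground state of $-\frac12\Delta+V$.

The flow is approximated by the empirical measure $\mu^N_t:=\frac1N\sum_{i=1}^N\delta_{x^{i}_t}$ of the \emph{Fleming--Viot particle system}
\begin{equation}\label{eq:ips}
x^{i}_t=x^i_0+\int_0^tb(x^{i}_s)ds+w^i_t+\sum_{j=1}^N\int_0^t\int_0^\infty(x^{j}_{s-}-x^{i}_{s-})1_{\{z\leq V(x^{i}_{s-})/N\}}n^{ij}(ds,dz),
\end{equation}
where $i\in\{1,\ldots,N\}$. In words, each particle is killed at rate $V$ and restarts from the position of a uniformly chosen particle, see \cite{BHM,DMM}. This is the continuous-time form of diffusion Monte Carlo with a fixed number of walkers \cite{ACK}. In practice $N$ is fixed and the system is run for a long time. We therefore ask how likely a large error is, uniformly in $t$, and how large $N$ must be for the system to be stable at all.

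\subsection*{Existing Results}
Time-uniform estimates for Feynman--Kac particle methods go back to \cite{DMG,DMM}, where the potential is bounded and the motion is uniformly mixing. In continuous time, the $L^p$-rate $N^{-1/2}$ and the bias $N^{-1}$ were obtained under uniform stability assumptions in \cite{Rousset}; see also \cite{CC}. Time-uniform exponential inequalities were proved in discrete time in \cite{DMR}.

The closest work is that of Journel and Rousset \cite{JR}, who prove such inequalities for \eqref{eq:ips}. They assume that $V$ is bounded, that the rescaled mass $e^{\lambda_0t}Q_t1(x)$ is bounded above and below uniformly in $(t,x)$, and that convergence to equilibrium and certain gradient bounds hold uniformly in $x$. They describe sharp concentration without this uniformity as a ``fully open question''. Their assumptions already exclude the harmonic oscillator.

Outside the uniform case, Champagnat and Villemonais \cite{CV} treat bounded $V$ under a Lyapunov condition on $L$. They obtain ergodicity for large $N$ and a stationary $L^1$-error of order $N^{-\alpha}$ with $\alpha<1/2$. Caffarel, Del Moral and de Montella \cite{CDM} prove time-uniform moment estimates in discrete time when the free motion is geometrically ergodic, and show divergence for unstable linear motions. Recent long-time results include \cite{DMGe} for particle filters on non-compact spaces and \cite{CCJS} for weak errors under hard killing. For hard killing, the particles may also collapse onto the boundary in finite time \cite{BBP,LL}; the construction in \cite{LL} exploits a current created by copying. We know of no time-uniform exponential inequality for \eqref{eq:ips} with unbounded $V$, and of no classification of its recurrence in terms of $N$.

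\subsection*{Challenges and Novelty}
When $b=0$, only the jumps can confine the particles. Their rate is unbounded, and they have no effect when all particles are at the same place. Moreover, an exponential inequality requires confinement to fail with probability exponentially small in $N$, at all times.

A related treatment of super-linear jumps is given by Biswas, Kumar, Reisinger and Schwarz \cite{BKRS}, in their analysis of Milstein schemes for McKean--Vlasov equations. Instead of estimating the jump term on its own, they keep its full Taylor remainder in one coercivity inequality together with the drift and the diffusion. They obtain constants free of $N$ from It\^o's formula for empirical projections and from an expansion of the $O(1/N)$ change that one jump causes in the empirical measure.

We prove a similar coercivity inequality for a function of the form $\exp(N\mathcal U(\mu^N_t))$. In \cite{BKRS} coercivity is a hypothesis, whereas here $\mathcal U$ has to be found. It consists of the mean of $\log(1+V)$ and a small two-body corrector. The $O(1/N)$ remainder of the jump expansion cannot be discarded, because it determines the critical value of $N$.

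The following heuristic explains that value; it is not used in the proofs. Where $V$ is large, the particles form a tight cluster. The fixation probabilities of the Moran model suggest that the cluster has generator $L-\frac{N-1}2\nabla\log V\cdot\nabla$, as in the weak-mutation regime of population genetics \cite{SH}. For $b=0$ and $V=|x|^a$, its radius is then a Bessel process of dimension $d-a(N-1)$.

\subsection*{Our Contribution}
We answer the question of \cite{JR} in both directions. Theorem \ref{thm:conc} gives time-uniform Gaussian concentration for a class of unbounded potentials, with no ergodicity of the free motion and no regularity of the test function. Theorem \ref{thm:counter} shows that the same inequality is false under the Lyapunov condition of \cite{CV}. Theorem \ref{thm:crit} identifies the critical population size, and shows that the condition in Theorem \ref{thm:conc} is sharp. We do not treat populations of exactly critical size, singular potentials or time discretisation, and we do not characterise concentration for general bounded potentials.

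\subsection*{Notations}
We write $U:=1+V$ and $u:=\log U$. For $\bx=(x^1,\ldots,x^N)$ we set $\mu^\bx:=\frac1N\sum_i\delta_{x^i}$, $V_i:=V(x^i)$ and $U_i:=U(x^i)$. The configuration $\bx^{ij}$ is obtained from $\bx$ by replacing $x^i$ with $x^j$. The same notation is used for $\by\in\R^N$, whose spread is $\varsigma(\by):=\max_iy_i-\min_iy_i$. The solution of \eqref{eq:ips} is denoted by $\bx_t$, and $\|\cdot\|_p$ is the norm of $L^p(P)$. The letters $K$ and $c$ denote positive constants that may change between occurrences. They never depend on time or on the test function, and they depend on $N$ only in Section \ref{sec:crit} and in \eqref{eq:minor}.

\section{Main results and Relevant pre-requisites}

\subsection{Well-posedness and the Limiting Flow}

\begin{asump}\label{as:growth}
$V(x)\to\infty$ as $|x|\to\infty$, and there is $C>0$ such that $|\nabla V|\leq CU$ and $LV\leq CU$.
\end{asump}

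\begin{asump}\label{as:slope}
There are $m,C>0$ such that $|\nabla u|^2\geq C^{-1}U^{-m}$ outside a compact set.
\end{asump}

\begin{asump}\label{as:ic}
The initial positions $x^1_0,\ldots,x^N_0$ are independent, $\mathscr F_0$-measurable and have law $\mu_0$, where $\mu_0(V)<\infty$.
\end{asump}

The next two propositions are of a standard type; see \cite{FRS} for general results related to the second. Proofs are given in Appendix \ref{sec:app}.

\begin{prop}\label{prop:wp}
Under Assumption \ref{as:growth}, the diffusion $X$ and the system \eqref{eq:ips} have unique global solutions, which are strong Markov. For every $t>0$ and every compact $\mathcal C\subset\R^{dN}$ there is $c>0$ such that
\begin{equation}\label{eq:minor}
P_\bx(\bx_t\in A)\geq c\,\mathrm{Leb}(A\cap\mathcal C)\quad\text{for all }\bx\in\mathcal C\text{ and all Borel sets }A.
\end{equation}
\end{prop}

\begin{prop}\label{prop:gap}
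Under Assumption \ref{as:growth}, there exist $\lambda_0\geq0$, $\gamma>0$, a bounded continuous function $\varphi>0$ and a probability measure $\nu$ with full support such that $\bar Q_t:=e^{\lambda_0t}Q_t$ satisfies $\bar Q_t\varphi=\varphi$ and
\[
\|\bar Q_tf-\nu(f)\varphi\|_\infty\leq Ke^{-\gamma t}\|f\|_\infty
\]
for all $t\geq0$ and all bounded Borel $f$. In particular, $\mu_t(f)\to\nu(f)$.
\end{prop}

\subsection{Main Results}
Under Assumption \ref{as:slope}, we define
\[
\Theta:=\frac{2VLV}{|\nabla V|^2},\qquad N_*:=\liminf_{|x|\to\infty}\Theta(x),\qquad N^*:=\limsup_{|x|\to\infty}\Theta(x).
\]
The first two theorems are proved at the end of Section \ref{sec:conc}, and the third at the end of Section \ref{sec:crit}.

\begin{theorem}\label{thm:conc}
Let Assumptions \ref{as:growth} to \ref{as:ic} hold and let $N^*<\infty$. Then there are $c,K>0$ such that, for all $N\in\mathbb N$, all $r>0$ and all Borel $f$ with $\|f\|_\infty\leq1$,
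\begin{equation}\label{eq:conc}
\sup_{t\geq0}P\big(|\mu^N_t(f)-\mu_t(f)|\geq r\big)\leq2e^{-cNr^2}.
\end{equation}
Moreover, $\sup_{t\geq0}|E\mu^N_t(f)-\mu_t(f)|\leq K/N$.
\end{theorem}

The order $Nr^2$ cannot be improved, as one sees at $t=0$. The example in the next theorem satisfies Assumption H of \cite{CV}, with Lyapunov function $1+x^2$, and its principal eigenfunction is constant.

\begin{theorem}\label{thm:counter}
Let $d=1$, $b(x)=-x$ and $V\equiv1$, and let the initial positions be independent with law $\mu_0=\mathcal N(0,1/2)$. Let $f$ be smooth and odd, with $|f|\leq1$ and $f=1$ on $[1,\infty)$. Then, for all large $N$,
\[
\sup_{t\geq0}P\big(\mu^N_t(f)-\mu_t(f)\geq1/2\big)\geq e^{-KN/\log N}.
\]
\end{theorem}

\begin{theorem}\label{thm:crit}
Let Assumptions \ref{as:growth} and \ref{as:slope} hold and let $N\geq2$.
\begin{enumerate}
\item[(i)] If $N<N_*$, then $\min_i|x^i_t|\to\infty$ almost surely, for every initial configuration.
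\item[(ii)] If $N>N^*$, then the system is Harris recurrent.
\item[(iii)] If $N>\max\{N^*,0\}+m$, then it has a unique invariant probability measure $\pi_N$, and the law of $\bx_t$ converges to $\pi_N$ in total variation.
\item[(iv)] If $|\nabla u|^2\leq CU^{-m}$ outside a compact set and $N^*<N<N_*+m$, then it has no invariant probability measure, and so it is null recurrent.
\end{enumerate}
\end{theorem}

If $N_*=\infty$, part (i) gives $\mu^N_t(f)\to0$ for every $N\geq2$ and every compactly supported $f$, whereas $\mu_t(f)\to\nu(f)$. Together with part (iii), this yields the following corollary.

\begin{cor}
Let Assumptions \ref{as:growth} to \ref{as:ic} hold, and suppose that $\Theta$ has a limit in $[-\infty,\infty]$ at infinity. Then \eqref{eq:conc} holds if and only if this limit is not $+\infty$. In that case, for all large $N$, all $r>0$ and $\|f\|_\infty\leq1$,
\[
\pi_N\big(|\mu^\bx(f)-\nu(f)|>r\big)\leq2e^{-cNr^2}.
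\]
\end{cor}

For $b=0$ and $V=|x|^a$ one has $\Theta=1+(d-2)/a$, and $|\nabla u|^2$ is comparable to $U^{-2/a}$ at infinity. Theorem \ref{thm:crit} then reads as follows.

\begin{cor}
Let $b=0$ and let $V(x)=|x|^a$ outside a ball, where $a>0$ and $a+d\geq2$. The system of $N\geq2$ particles is transient if $a(N-1)<d-2$, null recurrent if $d-2<a(N-1)<d$, and positive recurrent if $a(N-1)>d$.
\end{cor}

\begin{rem}
For the harmonic oscillator, the two thresholds are $d/2$ and $d/2+1$. Theorem \ref{thm:conc} applies with $b=0$ to every non-negative, non-constant polynomial whose leading homogeneous part is positive away from the origin. One may add any non-negative function that is bounded together with its first two derivatives, and any drift with $b\cdot\nabla V\leq0$ at infinity. Multiple wells and trapped particles with smooth bounded interactions are therefore covered.
\end{rem}

\subsection{Relevant pre-requisites}
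Since no two particles jump together, It\^o's formula has the following form, which corresponds to \cite[Lemma 2.1]{BKRS}. For $F$ of class $\mathcal C^{1,2}$, the process $F(t,\bx_t)-\int_0^t(\partial_s+\cL)F(s,\bx_s)ds$ is a local martingale, where $\cL=\cA+\cS$ and
\[
\cA F:=\sum_{i=1}^NL_{x^i}F,\qquad \cS F(\bx):=\frac1N\sum_{i,j=1}^NV_i\big\{F(\bx^{ij})-F(\bx)\big\}.
\]
In particular,
\begin{equation}\label{eq:linear}
\cL\big[\mu^\bx(g)\big]=\mu^\bx(Lg)-\mathrm{Cov}_{\mu^\bx}(V,g),
\end{equation}
and the covariance is non-negative when $g$ is an increasing function of $V$.

For $\theta,\beta\in\R$, $\delta>0$ and $\by\in\R^N$, define
\begin{equation}\label{eq:ell}
\ell(\by):=\theta\sum_{i=1}^Ny_i+\frac1N\sum_{i,j=1}^Nk(y_i-y_j),\qquad k(z):=\beta\delta^2\big(1+\cos(z/\delta)\big).
\end{equation}
Write $\ell_i$ and $\ell_{ii}$ for its first and second derivatives in $y_i$. If $y_i=v(x^i)$ for a $\mathcal C^2$ function $v$, then
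\begin{equation}\label{eq:diff}
e^{-\ell}\cA e^{\ell}=\sum_{i=1}^N\Big\{\ell_iLv(x^i)+\frac12(\ell_i^2+\ell_{ii})|\nabla v(x^i)|^2\Big\}.
\end{equation}
The next lemma, also proved in Appendix \ref{sec:app}, plays the role of the one-jump expansion in \cite[Lemma 2.3]{BKRS}.

\begin{lem}\label{lem:jump}
Let $i\neq j$, $z:=y_j-y_i$ and $S:=\frac{2\beta\delta^2}N(1-\cos(z/\delta))$. There is a number $\vartheta$ such that
\[
\ell(\by^{ij})-\ell(\by)=\vartheta z+S,\qquad \ell(\by^{ji})-\ell(\by)=-\vartheta z+S,
\]
and hence
\begin{equation}\label{eq:pair}
e^{y_i}(e^{\vartheta z+S}-1)+e^{y_j}(e^{-\vartheta z+S}-1)=2e^{(y_i+y_j)/2}\Big\{e^S\cosh\big((\tfrac12-\vartheta)z\big)-\cosh\tfrac z2\Big\}.
\end{equation}
Both $|\vartheta-\theta|$ and $|\ell_i-\theta|$ are at most $2|\beta|\min\{\delta,\varsigma(\by)\}$, and
\[
\ell_{ii}=-2\beta\frac{N-1}N+\frac{2\beta}N\sum_{l=1}^N\Big(1-\cos\frac{y_i-y_l}\delta\Big).
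\]
\end{lem}

\section{Moment bound of the particle system}

The aim of this section is the exponential moment bound in Lemma \ref{lem:mb}. It rests on the following coercivity inequality.

\begin{lem}\label{lem:coer}
Let Assumptions \ref{as:growth} and \ref{as:slope} hold. Let $N_0\geq2$ and $\theta\in(0,1)$ satisfy $\theta N_0<N_0-N^*$. There are $\beta,\delta,M,c,K>0$ such that, for every $N\geq N_0$, the function $\Psi(\bx):=\exp\ell(u(x^1),\ldots,u(x^N))$ satisfies
\begin{align}
e^{\theta N\mu^\bx(u)}\leq\Psi&\leq e^{\theta N\mu^\bx(u)+KN},\qquad \cL\Psi\leq KN\Psi&&\text{on }\R^{dN},\label{eq:coer1}\\
\cL\Psi&\leq-cNe^{-m\mu^\bx(u)}\Psi&&\text{outside }\cG:=\{\mu^\bx(u)\leq M\}.\label{eq:coer2}
\end{align}
\end{lem}

\begin{proof}
The bounds on $\Psi$ follow from $0\leq k\leq2\beta\delta^2$. The hypothesis on $\theta$ allows us to choose $\lambda>N^*-1$ with $\lambda+\theta<(1-\theta)(N_0-1)$. We can then choose $\beta>0$ such that
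\begin{equation}\label{eq:beta}
\theta(\lambda+\theta)<2\beta\frac{N_0-1}{N_0},\qquad\frac{2\beta}{N_0}<\theta(1-\theta).
\end{equation}
Since $2Lu=(\Theta U/V-1)|\nabla u|^2$, we have $2Lu\leq\lambda|\nabla u|^2$ outside a compact set. We take $\delta$ small, and in particular $2\beta\delta<\min\{\theta,1-\theta\}$. Put
\[
\Gamma_i:=\frac1N\sum_{j=1}^N\big(\sqrt{U_i}-\sqrt{U_j}\big)^2.
\]

\emph{The jump part.} Apply Lemma \ref{lem:jump} with $y_i=u(x^i)$. The unordered pair $\{i,j\}$ contributes
\[
\frac1N\big\{V_i(e^{\vartheta z+S}-1)+V_j(e^{-\vartheta z+S}-1)\big\}
\]
to $\cS\Psi/\Psi$. Because $S\geq0$, the two brackets have a non-negative sum. Replacing $V$ by $U=1+V$ therefore gives an upper bound, which is $1/N$ times \eqref{eq:pair}.

Let $D:=\cosh(z/2)-1$ and $S_0:=4\beta\delta^2/N_0$. Then $S\leq S_0$ and $S\leq\beta z^2/N_0\leq8\beta D/N_0$. The power series of $\cosh$ gives $\cosh((\frac12-\vartheta)z)-1\leq(1-2\vartheta)^2D$. Consequently,
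\[
e^S\cosh\big((\tfrac12-\vartheta)z\big)-1\leq e^{S_0}\Big\{\frac{8\beta}{N_0}+(1-2\vartheta)^2\Big\}D.
\]
As $\delta\to0$, the coefficient of $D$ tends to $1-4\{\theta(1-\theta)-2\beta/N_0\}$, uniformly in $N$ and $\bx$. By \eqref{eq:beta}, it is at most $1-c_0$ for some $c_0>0$ and all small $\delta$. Since $2\sqrt{U_iU_j}\,D=(\sqrt{U_i}-\sqrt{U_j})^2$, summation over the pairs yields
\begin{equation}\label{eq:S}
\cS\Psi/\Psi\leq-\frac{c_0}2\sum_{i=1}^N\Gamma_i.
\end{equation}

\emph{The diffusion part.} By \eqref{eq:beta}, we can fix $\delta$ so small that, for some $c_1>0$,
\[
\ell_i\lambda+\ell_i^2-2\beta\frac{N-1}N\leq-2c_1
\]
for all $N\geq N_0$ and all $\bx$. For this $\delta$, we have $1-\cos(z/\delta)\leq K(1-e^{z/2})^2$ for all $z\in\R$. Lemma \ref{lem:jump} thus gives $\ell_{ii}\leq-2\beta(N-1)/N+K\Gamma_i/U_i$.

Recall that $\ell_i>0$ and that $\nabla u$ is bounded. If $x^i$ lies outside a large compact set $\mathcal K$, the $i$-th term of \eqref{eq:diff} is at most
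\[
-c_1|\nabla u(x^i)|^2+K\Gamma_i/U_i\leq-cU_i^{-m}+\frac{c_0}2\Gamma_i.
\]
If $x^i\in\mathcal K$, that term is at most $K$. Adding \eqref{eq:S}, we obtain
\begin{equation}\label{eq:sum}
\cL\Psi/\Psi\leq\sum_{i:\,x^i\in\mathcal K}\Big(K-\frac{c_0}2\Gamma_i\Big)-c\sum_{i:\,x^i\notin\mathcal K}U_i^{-m}.
\end{equation}
This completes the proof of \eqref{eq:coer1}.

By Jensen's inequality, $\Gamma_i\geq(\mu^\bx(\sqrt U)-\sqrt{U_i})^2$ and $\mu^\bx(\sqrt U)\geq e^{\mu^\bx(u)/2}$. Hence, if $M$ is large and $\mu^\bx(u)>M$, each term of the first sum in \eqref{eq:sum} is at most $-1\leq-U_i^{-m}$. Finally, $\mu^\bx(U^{-m})\geq e^{-m\mu^\bx(u)}$, which gives \eqref{eq:coer2}.
\end{proof}

The drift in \eqref{eq:coer2} is weaker than linear in $\Psi$, so Gr\"onwall's inequality gives no uniform bound. We use instead a last-exit decomposition and a time-dependent supermartingale of the kind employed in \cite{DFG}.

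\begin{lem}\label{lem:mb}
Under the assumptions of Theorem \ref{thm:conc}, there are $N_1,K,c>0$ such that, for all $N\geq N_1$,
\[
\sup_{t\geq0}E\exp\Big(\frac N4\mu^N_t(u)\Big)\leq e^{KN}\qquad\text{and}\qquad\sup_{t\geq0}P\big(\mu^N_t(\varphi)<c\big)\leq e^{-N}.
\]
\end{lem}

\begin{proof}
Use Lemma \ref{lem:coer} with $\theta=1/2$ and $N_0>2N^*$, and write $\Psi_t:=\Psi(\bx_t)$. We have $\Psi\geq1$ and $e^{-m\mu^\bx(u)}\geq\Psi^{-2m/N}$. Thus, for large $N$ and with $B:=e^{KN}$,
\[
\cL\Psi\leq-\Psi^{3/4}\text{ outside }\cG,\qquad \cL\Psi\leq B\text{ everywhere},\qquad\Psi\leq B\text{ on }\cG,\qquad E\Psi_0\leq B.
\]

Fix $t$. For $s\leq t$, let $A_s$ be the event that $\cG$ is not visited during $[s,t)$. The function $H(r,\psi):=(\psi^{1/4}+r/4)^4$ is increasing and concave in $\psi$, and $\partial_rH=\psi^{3/4}\partial_\psi H$. By concavity,
\[
(\partial_r+\cL)H(r,\Psi)\leq\partial_rH+\partial_\psi H\,\cL\Psi\leq0\quad\text{outside }\cG.
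\]
So $H(r-s,\Psi_r)$, $r\geq s$, stopped on entering $\cG$, is a non-negative supermartingale. Since $H(r,\psi)\geq\frac38(1+r^2)\psi^{1/2}$ for $\psi\geq1$, it follows that
\begin{equation}\label{eq:avoid}
E\big[\Psi_t^{1/2}1_{A_s}\,\big|\,\mathscr F_s\big]\leq\frac{3\Psi_s}{1+(t-s)^2}.
\end{equation}

Let $s_n:=(t-n)^+$. For $0\leq n<t$, let $J_n$ be the event that $\cG$ is visited during $[s_{n+1},s_n)$. The process $\Psi_r-Br$ is a supermartingale and $\cG$ is closed. Optional stopping at the first such visit gives $E[\Psi_{s_n}1_{J_n}]\leq2B$. The events $A_0$ and $J_n\cap A_{s_n}$, $0\leq n<t$, cover $\Omega$. Hence \eqref{eq:avoid} yields
\[
E\Psi_t^{1/2}\leq3B+\sum_{n\geq0}\frac{6B}{1+n^2}.
\]
In view of \eqref{eq:coer1}, this is the first assertion.

By Markov's inequality, $P(\mu^N_t(u)>M_1)\leq e^{-N}$ for $M_1:=4(K+1)$. When $\mu^N_t(u)\leq M_1$, at least half of the particles lie in the compact set $\{u\leq2M_1\}$, on which $\varphi$ has a positive minimum. This proves the second assertion.
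\end{proof}

\section{Rate of Concentration}\label{sec:conc}

We first estimate the error made over one time interval. The unbounded jump rate is absorbed by the Feynman--Kac weight, and the use of a product removes all gradient terms.

\begin{lem}\label{lem:local}
Let Assumption \ref{as:growth} hold. Let $s\leq t$, let $g$ be a bounded Borel function, and set
\[
Z_r:=\exp\Big(-\int_s^r\mu^N_v(V)dv\Big),\qquad\alpha:=Z_t\mu^N_t(g)-\mu^N_s(Q_{t-s}g).
\]
Then $E[e^{\tau N\alpha}|\mathscr F_s]\leq\exp(4N\tau^2\|g\|_\infty^2)$ for all $\tau\in\R$. In particular, $E[\alpha|\mathscr F_s]=0$ and $\|\alpha\|_p\leq K\|g\|_\infty\sqrt{p/N}$ for all $p\geq1$.
\end{lem}

\begin{proof}
By homogeneity, it suffices to prove the bound $e^{4N\tau^2}$ when $\|g\|_\infty\leq1$. This bound is preserved under pointwise limits of such functions, so we may take $g$ continuous. Since $|\alpha|\leq2$, the bound is trivial for $|\tau|>1/2$.

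Let $|\tau|\leq1/2$. For $r\in[s,t]$, define
\[
a^i_r:=\tau Z_r(Q_{t-r}g)(x^i_r),\qquad\bar a_r:=\frac1N\sum_{i=1}^Na^i_r,\qquad\Pi_r:=\prod_{i=1}^N(1+a^i_r).
\]
We have $(\partial_r+L)Q_{t-r}g=VQ_{t-r}g$ for $r<t$. Thus the drift of $a^i$ is $(V_i-\mu^N_r(V))a^i$ from the continuous motion, plus $V_i(\bar a-a^i)$ from the jumps. The martingale parts of different factors have zero covariation. The drift of $\Pi$ is therefore
\[
\Pi\sum_{i=1}^N\frac{V_i\bar a-\mu^N_r(V)a^i}{1+a^i}=-\Pi\sum_{i=1}^N\frac{a^i}{1+a^i}\big(V_i\bar a-\mu^N_r(V)a^i\big)\leq4N\tau^2Z_r^2\mu^N_r(V)\,\Pi.
\]
The equality holds because the numerators on the left sum to zero. The inequality uses $|a^i|\leq|\tau|Z_r\leq1/2$.

Now $\int_s^tZ_r^2\mu^N_r(V)dr\leq1/2$ on every path. The supermartingale property and Fatou's lemma give $E[\Pi_t|\mathscr F_s]\leq e^{2N\tau^2}\Pi_s$. As $a-a^2\leq\log(1+a)\leq a$ for $|a|\leq1/2$, we conclude that $E[e^{\tau N\alpha}|\mathscr F_s]\leq e^{3N\tau^2}$.

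Letting $\tau\to0$ from both sides shows that $\alpha$ is conditionally centred. The moment bound follows from the equivalence of the usual definitions of a sub-Gaussian variable \cite[Proposition 2.5.2]{Ver}.
\end{proof}

The next proof uses the classical backward decomposition of the error, as in \cite{DMG,JR}, restricted to the events given by Lemma \ref{lem:mb}.

\begin{proof}[Proof of Theorem \ref{thm:conc}]
The error never exceeds $2$, so the finitely many values $N<N_1$ are covered by adjusting the constants. Let $N\geq N_1$ and fix $t$. Subtracting a constant, we assume that $\nu(f)=0$ and $\|f\|_\infty\leq2$.

Let $n:=\lceil t\rceil$. For $0\leq j\leq n$, set $s_j:=(t-j)^+$, $g_j:=\bar Q_{t-s_j}f$ and $h_j:=\bar Q_{t-s_j}1$. Proposition \ref{prop:gap} and the inequality $1\geq\varphi/\|\varphi\|_\infty$ give
\[
\|g_j\|_\infty\leq Ke^{-\gamma j},\qquad\varphi/\|\varphi\|_\infty\leq h_j\leq K.
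\]
With $c$ as in Lemma \ref{lem:mb}, define
\[
H_j:=\mu^N_{s_j}(h_j),\qquad R_j:=\mu^N_{s_j}(g_j)/H_j,\qquad G_j:=\{\mu^N_{s_j}(\varphi)\geq c\}.
\]
Define also $H_{n+1}:=\mu_0(h_n)$, $R_{n+1}:=\mu_0(g_n)/H_{n+1}$ and $G_{n+1}:=\Omega$. Then $R_0=\mu^N_t(f)$ and $R_{n+1}=\mu_t(f)$. For every $j$,
\begin{equation}\label{eq:good}
P(G_j^c)\leq e^{-N},\qquad\text{and on }G_j:\quad H_j\geq1/K,\quad|R_j|\leq Ke^{-\gamma j}.
\end{equation}

For $j<n$, apply Lemma \ref{lem:local} on $[s_{j+1},s_j]$ to $g_j$ and $h_j$, and multiply by $e^{\lambda_0(s_j-s_{j+1})}$. This gives a positive random variable $W_j$ such that
\[
W_j\mu^N_{s_j}(g_j)=R_{j+1}H_{j+1}+\alpha_j,\qquad W_jH_j=H_{j+1}+\zeta_j,
\]
where $\alpha_j$ and $\zeta_j$ are centred given $\mathscr F_{s_{j+1}}$ and
\begin{equation}\label{eq:az}
\|\alpha_j\|_p\leq Ke^{-\gamma j}\sqrt{p/N},\qquad\|\zeta_j\|_p\leq K\sqrt{p/N}.
\end{equation}
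For $j=n$, the same holds with $W_n=1$ and the trivial $\sigma$-algebra, by Hoeffding's lemma for the independent initial positions. Eliminating $W_j$, we get
\begin{equation}\label{eq:step}
R_j-R_{j+1}=\frac{\alpha_j-R_j\zeta_j}{H_{j+1}}=\frac{\alpha_j-R_{j+1}\zeta_j}{H_{j+1}}-\frac{\zeta_j}{H_{j+1}}(R_j-R_{j+1}).
\end{equation}

Put $D_j:=1_{G_j\cap G_{j+1}}(R_j-R_{j+1})$ and $B_j:=R_j1_{G_j\setminus G_{j+1}}-R_{j+1}1_{G_{j+1}\setminus G_j}$. Telescoping $R_j1_{G_j}$ gives
\begin{equation}\label{eq:tele}
\mu^N_t(f)-\mu_t(f)=R_01_{G_0^c}+\sum_{j=0}^n(D_j+B_j).
\end{equation}
By \eqref{eq:good}, \eqref{eq:az} and the first equality in \eqref{eq:step}, we have $\|D_j\|_p\leq Ke^{-\gamma j}\sqrt{p/N}$. By \eqref{eq:good}, we have $\|B_j\|_p\leq Ke^{-\gamma j}e^{-N/p}$ and $\|R_01_{G_0^c}\|_p\leq2e^{-N/p}$. Since $e^{-N/p}\leq\sqrt{p/N}$, summation yields
\[
\|\mu^N_t(f)-\mu_t(f)\|_p\leq K\sqrt{p/N}\quad\text{for all }p\geq1,
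\]
with $K$ independent of $p$. This is equivalent to \eqref{eq:conc}, again by \cite[Proposition 2.5.2]{Ver}.

For the bias, use the second equality in \eqref{eq:step}. The variable $1_{G_{j+1}}(\alpha_j-R_{j+1}\zeta_j)/H_{j+1}$ has mean zero and $L^2$-norm at most $Ke^{-\gamma j}$. Therefore
\[
|ED_j|\leq Ke^{-\gamma j}P(G_j^c)^{1/2}+K\|\zeta_j\|_2\|D_j\|_2\leq Ke^{-\gamma j}/N.
\]
The other terms of \eqref{eq:tele} contribute at most $Ke^{-N}$ in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Here $\mu_t=\mu_0$, so $\mu_t(f)=0$. Particle $i$ copies particle $j$ at rate $1/N$, independently of the initial positions and the Brownian motions. Trace the ancestral lines backwards in time. As in Kingman's coalescent \cite{King}, their number falls from $k$ to $k-1$ after independent exponential times $e_k$ of rate $k(k-1)/N$.

Let $l:=\lceil12N/\log N\rceil$, $s:=N/l$ and $t:=3s$, with $N$ so large that $2\leq l\leq N$. The sum $\sum_{k>l}e_k$ has mean at most $s$, so it is at most $2s$ with probability at least $1/2$. For $2\leq k\leq l$, we have $P(e_k\leq s/l)\geq k(k-1)/(2l^2)$. Hence all particles at time $t$ descend from a single initial particle with probability at least
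\[
\frac12\cdot\frac{l!\,(l-1)!}{(2l^2)^{l-1}}\geq\frac12(2e^2)^{-l}.
\]

Given the genealogy, that initial particle has law $\mu_0$. It exceeds $3e^t$ with probability at least $\exp(-Ke^{2t})\geq\exp(-K\sqrt N)$. Condition on the genealogy and the initial positions, and suppose that both events occur. Each $x^i_t$ is then Gaussian, with mean at least $3$ and variance at most $1/2$. By Chebyshev's inequality, it is below $1$ with probability at most $1/8$. So, with conditional probability at least $1/2$, at most a quarter of the particles are below $1$, in which case $\mu^N_t(f)\geq1/2$. Multiplying the three probabilities proves the claim.
\end{proof}

\section{Critical Population Size}\label{sec:crit}

In this section $N\geq2$ is fixed, and constants may depend on it. We use the coordinates $y_i:=\log V(x^i)$ and write $\underline y:=\min_iy_i$, allowing the value $-\infty$. A jump never decreases $\underline y$ and never increases $\varsigma(\by)$. The following lemma supplies the inequalities opposite to those of Lemma \ref{lem:coer}.

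\begin{lem}\label{lem:reverse}
Let Assumptions \ref{as:growth} and \ref{as:slope} hold. Let $\theta\neq0$ satisfy $N\theta>N-N_*$, and put $\Sigma(\by):=\sum_ie^{N\theta y_i}$. There are $R,\epsilon>0$ and $F\in\mathcal C^2(\R^N)$ with the following properties.
\begin{enumerate}
\item[(a)] Regarded as a function of $\bx$, $F$ satisfies $\theta^{-1}\cL F\geq0$ on $\{\underline y\geq R\}$.
\item[(b)] $|F|\leq K\Sigma$ everywhere, and $F\geq c\Sigma$ on $\{\varsigma\leq\epsilon\}$.
\item[(c)] If $\theta<0$, then $F\geq c\Sigma$ everywhere. If $\theta>0$, then $F\leq0$ on $\{\varsigma\geq2\epsilon\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\lambda<N_*-1$ with $N\theta>N-1-\lambda$, that is, with $\lambda+\theta>(1-\theta)(N-1)$. Then choose $\kappa$ such that
\[
\kappa>1-\theta,\qquad\lambda+\theta>\kappa(N-1).
\]
The function $v:=\log V$ satisfies $2Lv=(\Theta-1)|\nabla v|^2\geq\lambda|\nabla v|^2$ outside a compact set. Together with Assumption \ref{as:growth}, this shows that $\nabla v$ and $Lv$ are bounded there.

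Let $\Psi:=e^{\ell(\by)}$, with $\delta=1$ and $\beta=\theta\kappa N/2$ in \eqref{eq:ell}, and let $\Lambda:=\sum_ie^{y_i}$. By the inequality of arithmetic and geometric means, $\Psi$ and its first two derivatives in $\by$ are bounded by $K\Sigma$. Any sequence of jumps multiplies $\Sigma$ by at most $N$. In particular, $|\cS\Psi|\leq K\Lambda\Sigma$.

\emph{Small spread.} By Lemma \ref{lem:jump}, as $\varsigma\to0$,
\[
\ell_i=\theta+O(\varsigma),\qquad\ell_{ii}=-\theta\kappa(N-1)+O(\varsigma^2),
\]
and the braces in \eqref{eq:pair} equal $\frac12\theta z^2\{\kappa-(1-\theta)+O(\varsigma)\}$. For small $\varsigma$ and large $\underline y$, the $i$-th term of \eqref{eq:diff} divided by $\theta$ is at least
\[
\tfrac12|\nabla v(x^i)|^2\{\lambda+\theta-\kappa(N-1)+O(\varsigma)\}.
\]
Hence there is $\epsilon>0$ such that, for $\varsigma\leq2\epsilon$ and large $\underline y$,
\begin{equation}\label{eq:near}
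\theta^{-1}\cA\Psi\geq0,\qquad\theta^{-1}\cS\Psi\geq c\,\varsigma^2\Lambda\Sigma.
\end{equation}
Also, $\Psi\geq c\Sigma$ whenever $\varsigma\leq2\epsilon$.

\emph{A corrector for large spread.} Write $\cS=\Lambda(\mathcal P-I)$. The Markov operator $\mathcal P$ picks $i$ with probability $e^{y_i}/\Lambda$, picks $j$ uniformly, and replaces $\by$ by $\by^{ij}$. At each step, a largest coordinate is replaced by a smallest one with probability at least $N^{-2}$. After $N-1$ consecutive steps of this kind, all coordinates are equal. So there is $\rho<1$ such that, from any starting point, the spread after $n$ steps is non-zero with probability at most $K\rho^n$.

Let $\chi:\R^N\to[0,1]$ be smooth with bounded derivatives, equal to $0$ on $\{\varsigma\leq\epsilon\}$ and to $1$ on $\{\varsigma\geq2\epsilon\}$. Define
\[
\xi:=\chi\Sigma,\qquad\Xi:=\sum_{n\geq0}\mathcal P^n\xi.
\]
We can write $\mathcal P^n\xi(\by)=\sum_\omega p_\omega(\by)\xi(\by^\omega)$, where $\omega$ runs over the sequences of $n$ ordered pairs of indices and $\by^\omega$ is the result of the corresponding jumps. The weight $p_\omega$ is a product of $n$ factors whose logarithms have bounded first and second derivatives. Its first two derivatives are thus bounded by $K(1+n)^2p_\omega$. The function $\by\mapsto\xi(\by^\omega)$ and its first two derivatives are bounded by $K\Sigma(\by)$, and they vanish when $\varsigma(\by^\omega)=0$.

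It follows that $\mathcal P^n\xi$ and its first two derivatives are bounded by $K(1+n)^2\rho^n\Sigma$. Therefore $\Xi\in\mathcal C^2(\R^N)$, the function $\Xi$ and its first two derivatives are bounded by $K\Sigma$, and
\[
\Xi\geq\xi,\qquad\cS\Xi=-\Lambda\xi,\qquad\Xi=0\text{ on }\{\varsigma\leq\epsilon\}.
\]

\emph{Conclusion.} Set $F:=\Psi-A\theta\,\Xi$ with $A$ large. Properties (b) and (c) follow from the bounds above. On $\{\varsigma<\epsilon\}$ we have $\cL F=\cL\Psi$, and (a) follows from \eqref{eq:near}. On $\{\varsigma\geq\epsilon\}$ we have
\[
\theta^{-1}\cS F=\theta^{-1}\cS\Psi+A\Lambda\xi\geq c\Lambda\Sigma,
\]
by \eqref{eq:near} when $\varsigma\leq2\epsilon$ and by the choice of $A$ otherwise. Since $|\cA F|\leq K\Sigma$ and $\Lambda\geq e^{\underline y}$, property (a) holds for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
(i) Apply Lemma \ref{lem:reverse} with $N-N_*<N\theta<0$. Then $F$ is comparable to $e^{N\theta\underline y}$, and it is a positive supermartingale until $\underline y$ reaches $R$. Since jumps do not decrease $\underline y$, optional stopping gives, for $R\leq R_1<R_2$,
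\begin{equation}\label{eq:return}
P_\bx\big(\underline y_t\leq R_1\text{ for some }t\big)\leq Ke^{N\theta(R_2-R_1)}\quad\text{whenever }\underline y(\bx)\geq R_2.
\end{equation}

Let $\mathcal C$ be compact, and choose $R_1$ with $\mathcal C\subset\{\underline y\leq R_1\}$. By \eqref{eq:minor} and \eqref{eq:return}, from every point of $\mathcal C$ the system has probability at least some $c>0$ of never visiting $\mathcal C$ after one unit of time. By the strong Markov property, it almost surely leaves $\mathcal C$ for good. Thus $Y_t:=\mu^N_t(U)\to\infty$ almost surely.

Now fix $R_2$. By \eqref{eq:linear}, the function $Y=\mu^\bx(U)$ satisfies
\[
\cL Y\leq KY-\mathrm{Var}_{\mu^\bx}(U)\leq KY-\frac1N\big(Y-\min_iU_i\big)^2.
\]
The right side is at most $-1$ on $\{\underline y<R_2,\ Y>M\}$ if $M$ is large. Hence, after any given time, the system leaves this set in finite time. As $Y_t\to\infty$, it almost surely reaches $\{\underline y\geq R_2\}$. By \eqref{eq:return},
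\[
P\Big(\liminf_{t\to\infty}\underline y_t\geq R_1\Big)\geq1-Ke^{N\theta(R_2-R_1)}.
\]
Letting $R_2\to\infty$ and then $R_1\to\infty$ proves (i).

(ii) and (iii). We use the criteria of Meyn and Tweedie \cite[Theorems 3.3, 4.2 and 5.1]{MT}. Suppose that compact sets are petite for a skeleton chain, and let $\Psi\geq0$ be a $\mathcal C^2$ function that tends to infinity. If $\cL\Psi\leq0$ outside a compact set, the process is Harris recurrent. If $\cL\Psi\leq-c$ outside a compact set, it is positive Harris recurrent and converges in total variation to its unique invariant law.

Compact sets are petite by \eqref{eq:minor}. If $N>N^*$, Lemma \ref{lem:coer} with $N_0=N$ and small $\theta$ gives $\cL\Psi\leq0$ outside the compact set $\cG$. Under the hypothesis of (iii), we can choose $\theta$ with $m\leq\theta N<\min\{N,N-N^*\}$. Then \eqref{eq:coer1} and \eqref{eq:coer2} give $\cL\Psi\leq-c$ outside $\cG$.

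(iv) We use a two-function argument, of the kind found in \cite{Hairer}. Apply Lemma \ref{lem:reverse} with $0<N-N_*<N\theta<m$. Increase $R$, if necessary, so that $A:=\{\underline y\leq R\}$ has non-empty interior, and let $\tau$ be the hitting time of $A$. Put $W(\bx):=\mu^\bx(U^m)$. Since $N^*<\infty$, outside a compact set we have
\[
LU^m=U^m\big(mLu+\tfrac12m^2|\nabla u|^2\big)\leq KU^m|\nabla u|^2\leq K.
\]
By \eqref{eq:linear}, it follows that $\cL W\leq K$.

Suppose that $\bx\notin A$ and $E_\bx\tau<\infty$. Then $E_\bx W(\bx_\sigma)\leq W(\bx)+KE_\bx\tau$ for all stopping times $\sigma\leq\tau$. As $|F|\leq KW^{N\theta/m}$ and $N\theta<m$, the variables $F(\bx_\sigma)$ are uniformly integrable. Property (a) gives $F(\bx)\leq E_\bx F(\bx_\tau)$. At time $\tau$ we have $\underline y=R$, so $F(\bx_\tau)\leq Ke^{N\theta R}$ by (b) and (c). But (b) also shows that $F>Ke^{N\theta R}$ on the non-empty open set $\mathcal O:=\{\varsigma<\epsilon,\ \underline y>R'\}$ when $R'$ is large. Hence $E_\bx\tau=\infty$ for all $\bx\in\mathcal O$.

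By \eqref{eq:minor}, the chain $(\bx_n)_{n\geq0}$ moves from any point to $\mathcal O$ in one step with positive probability. Its return time $\tau_A$ to $A$ therefore has infinite mean from every point of $A$. An invariant probability measure $\pi$ would satisfy $\pi(A)>0$ by \eqref{eq:minor}, and $\int_AE_\bx\tau_A\,\pi(d\bx)\leq1$ by Kac's lemma. This is a contradiction.
\end{proof}

\appendix
\section{Proof of Some Auxiliary Results}\label{sec:app}

We use two classical facts for a non-explosive diffusion $X$. They follow from the Dirichlet problem in balls and the interior Schauder estimates \cite{Fri}.

First, for bounded Borel $f$, the function $Q_tf(x)$ is a classical solution of $\partial_tv=Lv-Vv$ for $t>0$. For fixed $t>0$, its gradient is bounded on each compact set by a multiple of $\|f\|_\infty$. If $f$ is continuous, then $Q_tf\to f$ locally uniformly as $t\to0$. Second, for $t>0$, the kernel $Q_t$ has a density $q_t(x,y)$ that is bounded below by a positive constant on each compact subset of $\R^d\times\R^d$.

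\begin{proof}[Proof of Proposition \ref{prop:wp}]
The drift is locally Lipschitz and the jump rates are locally bounded. So \eqref{eq:ips} has a unique solution up to the exit from any product of equal balls, obtained by solving from one jump to the next. By \eqref{eq:linear}, the function $Y=\mu^\bx(U)$ satisfies $\cL Y\leq KY$. Its sublevel sets are compact, which rules out explosion. The case $N=1$ covers $X$. The strong Markov property follows from pathwise uniqueness.

On restricting to the event that no particle is killed before time $t$, we see that the law of $\bx_t$ dominates the measure with density $\prod_iq_t(x^i,\cdot)$. This gives \eqref{eq:minor}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
From $LU\leq CU$ we get $Q_tU\leq e^{Ct}U$, and hence $Q_tU\leq e^{Ct}Q_sU$ for $s\leq t$. Moreover, $\int_0^tQ_sV\,ds=1-Q_t1\leq1$. Averaging over $s\in[0,t]$ gives
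\begin{equation}\label{eq:smooth}
\|Q_tU\|_\infty\leq e^{Ct}(1+1/t).
\end{equation}

Let $\mathcal E$ be the space of continuous $f$ with $f/U\to0$ at infinity, with norm $\|f/U\|_\infty$. By \eqref{eq:smooth}, the operator $T:=Q_1=Q_{1/2}Q_{1/2}$ maps the unit ball of $\mathcal E$ to a uniformly bounded and locally equicontinuous family. So $T$ is compact on $\mathcal E$. Its spectral radius $\rho$ is positive, because $T\phi\geq c\phi$ for any non-zero continuous $\phi\geq0$ with compact support.

The Krein--Rutman theorem gives a non-zero $\varphi\geq0$ in $\mathcal E$ and a non-zero finite measure $\nu$ with $T\varphi=\rho\varphi$ and $\nu T=\rho\nu$. Then $\varphi$ is bounded and positive, and $\nu$ has full support. We normalise so that $\nu(1)=\nu(\varphi)=1$.

Suppose that $Tf=\zeta f$ with $f\neq0$ and $|\zeta|=\rho$. Then $\rho|f|\leq T|f|$, and both sides have the same integral under $\nu$, so they are equal. Since $q_1>0$, the function $f$ has constant phase, and thus $\nu(f)\neq0$. The restriction of $T$ to the invariant hyperplane $\ker\nu$ therefore has spectral radius less than $\rho$. Consequently, $\rho$ is a simple eigenvalue, and $\rho^{-n}T^nf\to\nu(f)\varphi$ exponentially fast in $\mathcal E$, uniformly on the unit ball.

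Each $Q_t$ commutes with $T$ and contracts the supremum norm. Hence $Q_t\varphi=e^{-\lambda_0t}\varphi$ with $e^{-\lambda_0}=\rho\leq1$. Finally, $T$ maps bounded Borel functions boundedly into $\mathcal E$, and by \eqref{eq:smooth} it maps $\mathcal E$ boundedly into the bounded functions. This gives the estimate in the supremum norm at integer times, and the semigroup property extends it to all $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:jump}]
Let $h(y):=\frac2N\sum_{l=1}^Nk(y-y_l)$. Since $k$ is even, replacing $y_i$ by $y_j$ changes the second term of \eqref{eq:ell} by
\[
\frac2N\sum_{l\neq i}\{k(y_j-y_l)-k(y_i-y_l)\}=h(y_j)-h(y_i)+\frac2N\{k(0)-k(z)\}.
\]
The last term equals $S$. Set $\vartheta:=\theta+\int_0^1h'(y_i+sz)ds$, which is symmetric in $i$ and $j$. This gives the two increments. Identity \eqref{eq:pair} follows on writing $e^{y_i}=e^{(y_i+y_j)/2}e^{-z/2}$ and $e^{y_j}=e^{(y_i+y_j)/2}e^{z/2}$.

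Further, $\ell_i=\theta+h'(y_i)$ and $\ell_{ii}=\frac2N\sum_{l\neq i}k''(y_i-y_l)$. The remaining claims follow from $|k'(z)|\leq|\beta|\min\{\delta,|z|\}$ and $k''(z)=-\beta\cos(z/\delta)$.
\end{proof}

\end{document}
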